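\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\Acal{\mathcal A}
\def\Bcal{\mathcal B}
\def\Scal{\mathcal S}
\def\bdy{\partial}
\def\GL{\operatorname{GL}}
\def\SL{\operatorname{SL}}
\def\SOL{\operatorname{Sol}}
\def\tr{\operatorname{tr}}
\def\st{\operatorname{st}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Building Sol 3-Manifolds from Fifteen Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cooper, Mavrakis and Patel that closed
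$\SOL$ 3-manifolds, and also $\SOL$ torus bundles, are characterized by finitely
many local triangulations. Train tracks, regular languages and the reduction
theory of Anosov matrices are replaced by the base $4$ expansion of an integer.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{local model} is a triangulated ball with a chosen vertex, its center. A
triangulation is \emph{modeled on} a set of local models if each vertex is the
center of a copy of one of them that is a neighborhood of that vertex. Following
Cooper, Mavrakis and Patel \cite{CMP1}, the compact manifolds that have a
triangulation modeled on a given finite set are said to form a \emph{locally
combinatorially defined (LCD)} family. The purpose of this paper is to give a
simpler proof of the main theorem of their sequel \cite{CMP2}:

\begin{theorem}\label{main}
Each of the following families is LCD:\\
(a) the closed 3-manifolds with a $\SOL$ structure;\\
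(b) the $\SOL$ torus bundles.
\end{theorem}

The proof in \cite{CMP2}, which grew out of Mavrakis's thesis, first shows that
a certain regular language meets every Anosov conjugacy class of $\GL(2,\ZZ)$.
The language is written on a train track, and the track is thickened to a
branched 3-manifold. Some loops in the track would give bundles that are not
$\SOL$, and these are ruled out by scalar factors that have to cancel. Finally,
immersions into the branched manifold are classified, and the main theorem of
\cite{CMP1} converts the branched manifold into local models.

The new point here is that, with a different alphabet, no word has to be ruled
out. Consider the eight matrices
\begin{equation}\label{eight}
U_e=\frac12\mat{1}{e}{0}{4}\quad(e=0,1,2,3),\qquad
\pm F=\pm\mat0111,\qquad \pm G=\pm\mat2111 .
\end{equation}
Every product of them has an eigenvalue of modulus greater than $1$, as one sees
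from the lower right entries. Conversely, every Anosov matrix is conjugate over
$\QQ$ to such a product. Only the trace and determinant have to be matched, and
the subscripts $e$ act as digits with which to write the trace. This gives (b).
Part (a) needs three more matrices and four twisted $I$-bundles. In both cases
the local models are constructed directly, with no theory of branched manifolds.
Apart from basic PL topology, the only result quoted without proof is the
classical description of closed $\SOL$ manifolds, Theorem~\ref{sol}.

Several ideas are kept from \cite{CMP2}: attaching tori by covering maps of
degree greater than one, the resulting role of rational conjugacy, scaling
matrices to exclude unwanted bundles, and the use of positive matrices and of
the map $V\mapsto PV^{-1}P$ for semi-bundles. Lemma~\ref{labels} and the
subdivision in its proof are due to \cite[Section~3]{CMP1}; a proof is included
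for completeness. The matrices $U_e$ come from the usual affine action of the
Baumslag--Solitar group $BS(1,4)$ on the line.

Section~\ref{sec:blocks} shows that the manifolds built from finitely many
blocks form an LCD family, and Section~\ref{sec:bundles} turns matrices into
blocks. Section~\ref{sec:sol} recalls the closed $\SOL$ manifolds. The matrix
calculations are in Section~\ref{sec:words}, and Theorem~\ref{main} is deduced
in Section~\ref{sec:main}.

\section{Blocks}\label{sec:blocks}

As in \cite{CMP1}, 3-manifolds are connected and PL; in this dimension
homeomorphic manifolds are PL homeomorphic. Let $T=\RR^2/\ZZ^2$.

\begin{definition}
A \emph{block} is a compact 3-manifold $B$ with a PL covering map $\bdy B\to T$,
called its \emph{marking}, in which each boundary component is declared to be an
\emph{entrance} or an \emph{exit}. A \emph{piece} is a connected finite cover of
a block, with the induced marking, entrances and exits. A closed 3-manifold is
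\emph{built from} a set of blocks if it is obtained from finitely many of their
pieces by gluing exits to entrances in pairs, using homeomorphisms that commute
with the markings.
\end{definition}

The \emph{star} $\st(v)$ of a vertex is the union of the closed simplices that
contain it. A \emph{labeling} of a complex assigns a positive integer $n(v)$ to
each vertex $v$.

\begin{lemma}[\cite{CMP1}]\label{labels}
Let $\Scal$ be a finite set of labeled cones on triangulated 2-spheres. The
closed 3-manifolds that have a labeled triangulation, each of whose stars is
isomorphic to a member of $\Scal$, form an LCD family.
\end{lemma}

\begin{proof}
Subdivide a labeled tetrahedron as follows. Cone its boundary from an interior
point $c_0$. Then, for each corner $v$ with opposite face $\tau$, and for
$i=1,\dots,n(v)$ in turn, cone the boundary of $c_{i-1}*\tau$ from an interior
point $c_i$. Call the result a \emph{cell}. The new vertices have degree at most
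$8$ and span a connected graph, and their stars cover the cell. Each corner $v$
is adjacent to at least four of them, and to all but exactly $n(v)$.

Subdivide every tetrahedron of every member of $\Scal$ in this way. The local
models are the resulting unlabeled balls, centered at any interior vertex. An
old vertex of a model lies in at least three cells, so it has degree greater
than $8$. Every manifold in the family is modeled on these after subdivision.

Conversely, let $M$ be compact and modeled on them. It is closed, since every
vertex is interior. Call a vertex of $M$ \emph{small} if its degree is at most
$8$, and \emph{large} otherwise. A copy of a model in $M$ contains the whole
star of each of its interior vertices, so its new vertices are small and its old
vertices are large. Thus cells can be recognized without reference to a copy: a
cell is the union of the stars of the vertices in one component of the graph
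spanned by the small vertices. Every tetrahedron of $M$ lies in exactly one
cell. The cells containing a large vertex $v$ are precisely those of a model
centered at $v$, so they all record the same number $n(v)$. Replacing each cell
by a tetrahedron therefore gives a labeled triangulation of $M$ with stars in
$\Scal$.
\end{proof}

\begin{proposition}\label{blocks}
The closed 3-manifolds built from a finite set of blocks form an LCD family.
\end{proposition}

\begin{proof}
Let $X$ be obtained by attaching all the blocks to one copy of $T$ by their
markings, and let $\pi$ be the map from the disjoint union of the blocks to $X$.
Triangulate $T$ and the blocks so that the markings are simplicial, and
subdivide barycentrically twice. The boundary vertices in any star of a block
$B$ now lie in one star of $\bdy B$, or in one simplex of the first subdivision
of $\bdy B$. Hence $\pi$ is injective on each star, and $X$ is a simplicial
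complex. Give its vertices distinct labels. Let $\Scal$ consist of the
subcomplexes
\begin{itemize}
\item $\pi(\st u)$, where $u$ is an interior vertex of a block;
\item $\pi(\st u)\cup\pi(\st u')$, where $u$ is a vertex of an exit, $u'$ is a
vertex of an entrance, and $\pi(u)=\pi(u')$.
\end{itemize}
In the second case $u$ and $u'$ have no common neighbor, so the two halves meet
exactly in the star of $\pi(u)$ in $T$. Thus each member of $\Scal$ is a cone on
a 2-sphere.

If $M$ is built from the blocks, then lifting the triangulations and labels to
the pieces gives a labeled triangulation of $M$ with stars in $\Scal$.
Conversely, the labels of such a triangulation define a simplicial map
$f:M\to X$, and $f^{-1}(T)$ is a closed surface. Cut $M$ along it. Each star of
the result is carried isomorphically by $f$ onto some $\pi(\st u)$, and so is
identified with $\st u$. These local lifts of $f$ agree, since $\pi$ is
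injective on the interiors of the blocks. They make each component a finite
cover of a block, with marking $f$. Each cutting surface has an exit on one side
and an entrance on the other, so $M$ is built from the blocks. Now apply
Lemma~\ref{labels}.
\end{proof}

\section{Torus Bundles}\label{sec:bundles}

A nonsingular integer $2\times2$ matrix induces a covering map $T\to T$, denoted
by the same symbol. For $A\in\GL(2,\ZZ)$, the torus bundle with monodromy $A$ is
\[
M_A=\bigl(T\times[0,1]\bigr)/(z,1)\sim(Az,0).
\]

A \emph{letter} is a nonsingular $2\times 2$ matrix with entries in
$\frac12\ZZ$, and a \emph{word} is a product of letters. The \emph{slab} of a
letter $E$ is the block $T\times[0,1]$ with entrance $T\times0$ marked by $2I$
and exit $T\times1$ marked by $2E$. A piece covering this slab is a product
$T'\times[0,1]$ with $T'$ a torus. Its entrance and exit markings induce
isomorphisms $h_0,h_1:H_1(T';\QQ)\to H_1(T;\QQ)=\QQ^2$, and
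\begin{equation}\label{cross}
h_1=Eh_0 .
\end{equation}

Suppose that $W=E_k\cdots E_1$ is a word, and that $C$ is a nonsingular matrix
such that $C_i=E_i\cdots E_1C$ has even integer entries for $0\le i<k$. Then
$T\times[i-1,i]$ covers the slab of $E_i$ by the map $\frac12C_{i-1}$ on the
first factor, and its markings are $C_{i-1}$ and $C_i$. These pieces fit
together into a \emph{stack} $T\times[0,k]$, whose entrance is marked by $C$ and
whose exit is marked by $WC$.

\begin{proposition}\label{slabs}
Let $\Acal$ be a set of letters. The closed manifolds built from their slabs are
exactly the bundles $M_A$ for which $A\in\GL(2,\ZZ)$ is conjugate in
$\GL(2,\QQ)$ to a nonempty word in $\Acal$.
\end{proposition}

\begin{proof}
The pieces of such a manifold are glued in a cycle, so it is a torus bundle. By
\eqref{cross}, its monodromy is conjugate over $\QQ$ to the product of the
letters around the cycle. Conversely, suppose that $WC=CA$, where $W$ is a word
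of length $k\ge1$ and $C\in\GL(2,\QQ)$. Scale $C$ so that its entries lie in
$2^k\ZZ$, and form the stack. The gluing $(z,k)\sim(Az,0)$ commutes with the
markings because $WC=CA$, and it produces $M_A$.
\end{proof}

\section{Sol Manifolds}\label{sec:sol}

A matrix $A\in\GL(2,\ZZ)$ is \emph{Anosov} if it has an eigenvalue of modulus
greater than $1$. Equivalently, either $\det A=1$ and $|\tr A|\ge3$, or
$\det A=-1$ and $|\tr A|\ge1$. The \emph{$\SOL$ torus bundles} are the manifolds
$M_A$ with $A$ Anosov. As in \cite{CMP2}, put
\[
L=\mat1101,\qquad R=\mat1011,\qquad S=\mat0110,\qquad P=\mat{1}{0}{0}{-1}.
\]

The orientable twisted $I$-bundle over the Klein bottle is
\[
Y=\bigl(T\times[-1,1]\bigr)/\iota,\qquad \iota(x,y,s)=(x+\tfrac12,-y,-s).
\]
Identify $\bdy Y$ with $T\times1=T$, and note that $\iota$ acts on first
homology by $P$. For $A\in\GL(2,\ZZ)$, the \emph{semi-bundle} $N_A$ is the union
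of two copies of $Y$, with the boundary point $z$ of the first glued to the
boundary point $Az$ of the second.

In the following statement, (1) is \cite[Theorem~5.3]{Scott}. For (2), see
\cite[Section~1]{Hillman} and \cite[Proposition~1.5]{SWW}.

\begin{theorem}\label{sol}
(1) A closed 3-manifold has a $\SOL$ structure if and only if it is finitely
covered by a $\SOL$ torus bundle.\\
(2) Every closed $\SOL$ manifold is a $\SOL$ torus bundle, or is homeomorphic to
$N_A$ for some $A\in\GL(2,\ZZ)$ with no zero entry.
\end{theorem}

If $p$ and $q$ are odd integers, then
\begin{equation}\label{odd}
(x,y,s)\longmapsto(px,qy,s)
\end{equation}
commutes with $\iota$, and so induces a covering map $Y\to Y$. The case
$p,q\in\{\pm1\}$ shows that changing the sign of a row or column of $A$ does not
change $N_A$. If $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$
has no zero entry, such changes make $a,b,c>0$, and then $ad=bc\pm1\ge0$ forces
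$d>0$. So in (2) we may take $A$ to be \emph{positive}, meaning that all four
entries are greater than $0$.

\section{Words}\label{sec:words}

Let $\Acal$ be the set of eight letters in \eqref{eight}, and let
$\Acal'=\Acal\cup\{3L,3R,3F\}$.

\begin{lemma}\label{words}
(1) Up to sign, every word in $\Acal'$ is a non-negative matrix with lower right
entry at least $1$. Every nonempty word in $\Acal'$ has an eigenvalue of modulus
greater than $1$.\\
(2) Every Anosov matrix is conjugate in $\GL(2,\QQ)$ to a nonempty word in
$\Acal$.\\
(3) Every positive matrix in $\GL(2,\ZZ)$ has the form $S^iLwRS^j$, where
$i,j\in\{0,1\}$ and $w$ is a possibly empty word in $L,R,F$.
\end{lemma}

\begin{proof}
(1) Ignore signs. Each letter
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is non-negative, and
has $d\ge2$ or $b=c=d=1$. The lower right entry of a product of two non-negative
matrices is $cb'+dd'\ge dd'$. This gives the first claim, and shows that the
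entry is at least $2$ for a product of two letters. So if $W$ is nonempty, the
lower right entry of $W^{2n}$ is at least $2^n$. Exponential growth of the
powers of $W$ gives the second claim.

\smallskip
(2) Let $A$ be Anosov, with trace $t$ and determinant $\delta$. Two rational
$2\times 2$ matrices with the same pair of distinct eigenvalues are conjugate
over $\QQ$, so it is enough to find a word with trace $t$ and determinant
$\delta$. The word will end in $F$ or $G$, whose sign can be changed, so assume
$t>0$.

If $0\le m<4^r$ has base $4$ digits $e_{r-1},\dots,e_0$, then induction on $r$
gives
\[
U_{e_{r-1}}\cdots U_{e_0}=2^{-r}\mat{1}{m}{0}{4^r}.
\]
Multiply on the right by
$\left(\begin{smallmatrix}1+\delta&1\\1&1\end{smallmatrix}\right)$, which is $F$
or $G$. The resulting word has determinant $\delta$ and trace
$2^{-r}(1+\delta+m+4^r)$. This trace equals $t$ when
\[
m=2^r(t-2^r)-1-\delta .
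\]
If $\delta=-1$, choose $r\ge0$ with $2^r\le t<2^{r+1}$. If $\delta=1$, then
$t\ge3$; choose $r\ge1$ with $2^r<t\le2^{r+1}$. In both cases $0\le m<4^r$, as
required.

\smallskip
(3) Every non-negative matrix in $\SL(2,\ZZ)$ is a word in $L$ and $R$. This is
the Euclidean algorithm: subtract one row from the other for as long as the
matrix stays non-negative. At the end $a>c$ and $d>b$, so
$1=ad-bc\ge1+b+c$, and the matrix is $I$.

We are free to multiply the given positive matrix by $S$ on either side. So
assume that it has determinant $1$. It is then a word in $L$ and $R$, and both
occur. Conjugation by $S$ exchanges $L$ and $R$, so assume that the word starts
with $L$. It is then $LuRL^n$, with $u$ a word in $L,R$ and $n\ge0$. If $n=0$ we
are done. Otherwise use $RL^n=FR^nS$, which holds because $F=RS$.
\end{proof}

For example, trace $7$ and determinant $1$ give $r=2$, $m=10$ and the word
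$U_2U_2G=\left(\begin{smallmatrix}3&11/4\\4&4\end{smallmatrix}\right)$.

\section{Main Theorem}\label{sec:main}

\begin{theorem}\label{bundles}
The closed manifolds built from the slabs of $\Acal$ are exactly the $\SOL$
torus bundles. The same is true of $\Acal'$.
\end{theorem}

\begin{proof}
By Lemma~\ref{words}(1) and (2), an element of $\GL(2,\ZZ)$ is conjugate over
$\QQ$ to a nonempty word in either alphabet if and only if it is Anosov. Apply
Proposition~\ref{slabs}.
\end{proof}

\subsection{Semi-bundles}
Define four more blocks, called \emph{caps}, each a copy of $Y$. In the two
\emph{sources} the boundary is an exit, marked by $2RS^j$ with $j\in\{0,1\}$. In
the two \emph{sinks} it is an entrance, marked by $2(S^iL)^{-1}$ with
$i\in\{0,1\}$. Let $\Bcal$ consist of the four caps and the eleven slabs of
$\Acal'$.

\begin{theorem}\label{all}
The closed manifolds built from $\Bcal$ are exactly the closed $\SOL$ manifolds.
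\end{theorem}

\begin{proof}
To build every closed $\SOL$ manifold it suffices, by Theorem~\ref{bundles} and
Section~\ref{sec:sol}, to build $N_A$ for $A$ positive. Write $A=S^iLwRS^j$ as
in Lemma~\ref{words}(3), with $w$ of length $k$. Then $W=3^kw$ is a word in the
integer letters $3L,3R,3F$, so the stack for $W$ and $C=2RS^j$ is defined.
Attach it to the source marked by $C$; if $k=0$, attach nothing. The result is a
copy of $Y$ whose boundary is an exit marked by
\[
WC=2(S^iL)^{-1}\,3^kA .
\]
By \eqref{odd} with $p=q=3^k$, a second copy of $Y$ covers a sink and has its
entrance marked by $2(S^iL)^{-1}3^k$. Gluing the first copy to the second by $A$
commutes with the markings, and produces $N_A$.

Conversely, let $M$ be built from $\Bcal$. A piece covering a cap is either a
twisted $I$-bundle with one boundary torus, or a product $T'\times[-1,1]$ whose
covering map factors through $T\times[-1,1]$. If a twisted piece occurs, then
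the pieces of $M$ form a chain with a twisted piece at each end. Replace these
two by their product double covers, and take two copies of every other piece.
This gives a double cover of $M$ that is built from $\Bcal$ using only product
pieces. By Theorem~\ref{sol}(1), we may therefore assume that all pieces of $M$
are products. Then $M$ is a torus bundle, and it remains to show that its
monodromy is Anosov. By Theorem~\ref{bundles}, we may also assume that some
piece covers a cap.

A source piece has two exits and a sink piece has two entrances. So they
alternate around the base circle, separated by possibly empty chains of slab
pieces that lead from source to sink. Identify the rational first homology of
each boundary torus of a cap piece with $\QQ^2$, using its covering map onto
$\bdy Y=T$. In these coordinates, crossing a cap piece acts by $P$. By
\eqref{cross}, passing from a source piece to an adjacent sink piece acts by
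\[
V=S^i\,LWR\,S^j ,
\]
where $W$ is a possibly empty word in $\Acal'$. Passing in the other direction
acts by $V^{-1}$. Hence the monodromy is conjugate over $\QQ$ to a nonempty
product $Q$ of matrices $(PV_2^{-1}P)V_1$, with $V_1$ and $V_2$ of the above
form. Now
\begin{gather*}
L\mat abcd R=\mat{a+b+c+d}{b+d}{c+d}{d},\\
P\mat abcd^{-1}P=\frac1{ad-bc}\mat dbca .
\end{gather*}
The first identity and Lemma~\ref{words}(1) show that each $V$ is positive up to
sign. By the second, so is each $PV^{-1}P$, and hence so is $Q$. Thus $Q$ has
nonzero trace and positive discriminant $(a-d)^2+4bc$, so its eigenvalues are
real and have different moduli. Their product is the determinant of the
monodromy, which is $\pm1$. Therefore the monodromy is Anosov.
\end{proof}

By Proposition~\ref{blocks}, Theorem~\ref{all} proves part (a) of
Theorem~\ref{main}, and Theorem~\ref{bundles} proves part (b).

\medskip
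We end with two remarks. By \cite[Theorem~1.1]{CMP1}, every LCD family consists
of the manifolds that properly immerse into one compact branched manifold, so
the universal branched manifold form of Theorem~\ref{main} follows as well.
Also, the proof of Lemma~\ref{words}(2) shows that a $\SOL$ bundle $M_A$ can be
built with at most $1+\log_2|\tr A|$ pieces.

\end{document}
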